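# Exact regional response of dynamic propagation connectivity for critical-area identification in transport networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dynamic Propagation Connectivity (DPC) ranks the areas of a transport network by the loss of long-run propagation coverage that their degradation causes. The existing response result assumes that DPC is differentiable in the degradation level and does not evaluate the derivative. This paper removes the assumption and evaluates the derivative. For every network, every region and every finite-precision data set, the regional impact equals a constant jump plus an asymptotic power series in the degradation level. The jump is positive for a region of an ordinary street grid and can be arbitrarily close to 1 on other networks, so the earlier assumption can fail. On every connected network, however, the jump vanishes for almost all link strengths. This follows from a classification of the rational relations among the eigenvalues of a generically weighted graph. For such strengths, DPC is an exact expectation over random phases, and the first-order impact of any region is a sum of explicit link coefficients whose network total is zero. At a finite degradation level, the scores can be estimated with an error guarantee and without an averaging horizon. For a sparse network with $N$ nodes and $M$ regions, the spectral preprocessing takes $O(N^3)$ operations instead of $O(MN^3)$. All results are analytical.

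**Keywords:** Quantum percolation, dynamic propagation connectivity, critical-area identification, non-resonance, network sensitivity

## 1. Introduction

### *1.1 Research background and motivation*

Floods and storms weaken many neighbouring roads at once, and agencies respond area by area. A useful area score must therefore describe partial degradation of a group of links. Its users also need to know whether a large score reflects the severity of the disruption, which links account for it, and how accurately it has been computed. This paper answers these questions for the regional DPC score.

### *1.2 Current research*

#### *1.2.1 Critical area identification*

Jenelius and Mattsson (2012) ranked grid cells by the consequences of closing their links. Xu et al. (2026b) introduced DPC and evaluated it through an eigendecomposition of each disturbed operator. Their Proposition 2 asserts that DPC is continuous in the disturbance intensity. Xu et al. (2026a), the closest work to this paper, defined the regional DPC score and applied it to six Florida networks. Their Proposition 1 gives a first-order expansion of the regional impact, provided that DPC is differentiable at zero degradation.

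#### *1.2.2 Long-time averages and resonance*

A long-time average depends on the integer relations, or resonances, among the underlying frequencies. Olivera et al. (2019) wrote such averages as Fourier sums over resonances and discussed the resulting discontinuities in driven systems. Coutinho et al. (2022) studied rational eigenvalue relations in quantum walks. Mark et al. (2024) replaced time averages by random-phase averages under an assumed no-resonance condition.

Generic spectra on a fixed graph have also been studied. Poignard et al. (2018) proved generic simplicity for weighted Laplacians, which is weaker than non-resonance. Li (2026) applied monodromy to graph operators with freely varying node potentials. The DPC operator has a zero diagonal, so only the weights of existing links can vary.

### *1.3 Research gap*

Three gaps remain. First, no condition on the data is known to guarantee the assumed differentiability. Second, the derivative has no explicit form. Third, the infinite-time score has no evaluation method with an error guarantee. Random phases would provide one, but only after the resonances allowed by the road topology have been determined.

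### *1.4 Research contribution*

This paper makes four contributions, all for the unchanged score of Xu et al. (2026a).

(1) Theorem 1 gives the regional response to every order without assuming differentiability.

(2) Theorem 2 determines the generic resonances of every connected network and yields an exact random-phase formula for DPC.

(3) Theorem 3 expresses all first-order regional impacts through one set of link coefficients. Proposition 1 provides error and cost bounds at finite degradation levels.

(4) Proposition 2 shows that the jump in Theorem 1 cannot be omitted. It also disproves the continuity assertion of Xu et al. (2026b).

Table 1. Comparison with existing DPC results.

| Feature | Xu et al. (2026a, 2026b) | This paper |
|---|---|---|
| Validity of the regional expansion | Differentiability assumed | All rational and almost all real data |
| Order of the regional expansion | First | Every order |
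| First-order regional coefficient | Not evaluated | Explicit link sum for typical data |
| Evaluation of the infinite-time average | No error bound | Unbiased samples with an error bound |
| Spectral preprocessing for $M$ regions, sparse network | $O(MN^3)$ by repeated decomposition | $O(N^3)$ |

Section 2 develops the framework. Section 3 solves a family of benchmark networks exactly. Section 4 discusses the implications, and Section 5 concludes. Appendix A proves the main algebraic lemma.

## 2. Methodological framework

### *2.1 Global DPC and regional impact*

This subsection recalls the definitions of Xu et al. (2026a) at one fixed observation time. The network has $N\ge2$ nodes and a directed link set $E$ without loops. Link $(i,j)$ has strength $a_{ij}\in(0,1]$, a capped ratio of travel times. The propagation operator and initial state are

$$H=\frac12\sum_{(i,j)\in E}a_{ij}\big(|i\rangle\langle j|+|j\rangle\langle i|\big),\qquad u=\frac1{\sqrt N}\sum_i|i\rangle. \tag{1}$$

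A unit vector $\psi$ has participation index $\Pi(\psi)=(\sum_i|\psi_i|^4)^{-1}\in[1,N]$. The global DPC is

$$\mathrm D(H)=\lim_{L\to\infty}\frac1L\int_0^L\Pi(e^{-\mathrm iHt}u)\,dt. \tag{2}$$

Candidate regions $R_1,\dots,R_M$ have disjoint link sets $E_1,\dots,E_M$. Let $B_m$ be the part of $H$ contributed by $E_m$. At degradation level $\alpha$, the degraded DPC and the signed impact are

$$\phi_m(\alpha)=\mathrm D(H-\alpha B_m),\qquad I_m(\alpha)=1-\frac{\phi_m(\alpha)}{\mathrm D(H)}. \tag{3}$$

The critical-area score is $S_m=\max\{0,I_m\}$. Below, $c$ and $C$ denote positive constants that may depend on the network and its data and may change between lines.

### *2.2 Regional response without a differentiability assumption*

**Definition 1 (Admissible data).** The strength vector $a$ is admissible if, for every $d$, there are $c,\beta>0$ with the following property. Every integer polynomial $P$ of degree at most $d$, with coefficients bounded in modulus by $h\ge1$, satisfies $P(a)=0$ or $|P(a)|\ge ch^{-\beta}$.

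A rational vector with common denominator $Q$ is admissible with $c=Q^{-d}$. Travel times recorded to finite precision therefore always give admissible data.

Almost every real vector is also admissible. For a non-zero integer polynomial of degree at most $d$, the set $\{|P|<\varepsilon\}$ has measure at most $C\varepsilon^{1/d}$ in the unit cube (Brudnyi and Ganzburg, 1973). The number of such polynomials grows polynomially in $h$, so the Borel–Cantelli lemma applies with $\varepsilon=h^{-\beta}$ and $\beta$ large.

**Lemma 1 (Separation from resonance).** Let $a$ be admissible, and let $\xi\in\mathbb R^n$ have entries algebraic over the field $\mathbb Q(a)$. There are $c,\beta>0$ such that $|q\cdot\xi|\ge c|q|^{-\beta}$ for all $q\in\mathbb Z^n$ with $q\cdot\xi\ne0$.

**Proof.** Let $d$ be the degree of $\mathbb Q(a,\xi)$ over $\mathbb Q(a)$. The field norm of $q\cdot\xi$ is a form of degree $d$ in $q$ with coefficients in $\mathbb Q(a)$. Up to a fixed non-zero factor, it equals $P_q(a)$, where $P_q$ is an integer polynomial of bounded degree with coefficients $O(|q|^d)$. If $q\cdot\xi\ne0$, the norm is non-zero, and admissibility bounds it below by a constant times a negative power of $|q|$. The other $d-1$ conjugates of $q\cdot\xi$ are $O(|q|)$. Dividing by them proves the claim. ∎

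**Theorem 1 (Regional response).** For every network, strength vector and region $R_m$, there is a real-analytic function $F_m$ on $\mathbb R$ such that $\phi_m=F_m$ outside a countable set. If the data are admissible, there is $\gamma>0$ such that

$$|\phi_m(\alpha)-F_m(\alpha)|\le C\exp(-c|\alpha|^{-\gamma})\qquad\text{for all }0<|\alpha|\le1. \tag{4}$$

For admissible data and every $s\ge1$, it follows that, as $\alpha\to0$ with $\alpha\neq0$,

$$I_m(\alpha)=J_m-\sum_{j=1}^{s}\frac{F_m^{(j)}(0)}{j!\,\mathrm D(H)}\alpha^j+O(|\alpha|^{s+1}),\qquad J_m=1-\frac{F_m(0)}{\mathrm D(H)}. \tag{5}$$

In particular, $\phi_m$ is then differentiable at 0 if and only if the jump $J_m$ is zero.

**Proof.** Rellich's theorem for real symmetric pencils (Kato, 1966, Chapter II, Section 6) gives

$$H-\alpha B_m=\sum_{k=1}^n\lambda_k(\alpha)P_k(\alpha).$$

The $\lambda_k$ are pairwise non-identical analytic functions on $\mathbb R$. The $P_k$ are analytic orthogonal projections that sum to the identity. Define

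$$f(\alpha,\theta)=\Pi\Big(\sum_ke^{-\mathrm i\theta_k}P_k(\alpha)u\Big),\qquad\theta\in(\mathbb R/2\pi\mathbb Z)^n.$$

The reciprocal of $f$ is real-analytic and at least $1/N$. Hence $f$ extends holomorphically to a complex neighbourhood of $[-1,1]$ times the torus. Its Fourier coefficients in $\theta$ therefore satisfy

$$|\hat f(\alpha,q)|\le Ce^{-c|q|},\qquad|\alpha|\le1. \tag{6}$$

The same holds on any compact interval of $\alpha$. The integrand in Eq. (2) is $f(\alpha,t\lambda(\alpha))$, and termwise averaging gives

$$\phi_m(\alpha)=\sum_{q:\ q\cdot\lambda(\alpha)=0}\hat f(\alpha,q). \tag{7}$$

Let $\Lambda$ be the lattice of $q\in\mathbb Z^n$ for which $q\cdot\lambda(\alpha)$ vanishes identically, and set $F_m(\alpha)=\sum_{q\in\Lambda}\hat f(\alpha,q)$. This is the average of $f(\alpha,\cdot)$ over the fixed compact group $\{\theta:e^{\mathrm iq\cdot\theta}=1\text{ for all }q\in\Lambda\}$, so it is analytic. For $q\notin\Lambda$, the zeros of $q\cdot\lambda$ are isolated. Thus $\phi_m=F_m$ outside a countable set.

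The proof of Eq. (4) uses the classical small-divisor principle that resonances near a well-separated point have high order. Write $\lambda(\alpha)=\sum_jb_j\alpha^j$ near 0. Each $\lambda_k$ is a root of a monic polynomial with coefficients in $\mathbb Q(a)[\alpha]$. By Puiseux's theorem, the entries of every $b_j$ are algebraic over $\mathbb Q(a)$.

The spaces $\{q\in\mathbb Q^n:q\cdot b_0=\dots=q\cdot b_j=0\}$ decrease with $j$, so they are constant from some index $j_*$ onwards. For $q\notin\Lambda$, the first $j$ with $q\cdot b_j\ne0$ is therefore at most $j_*$. Lemma 1, applied to $b_0,\dots,b_{j_*}$, and Taylor's theorem give constants independent of $q$ such that

$$|q\cdot\lambda(\alpha)|\ge|\alpha|^j\big(c|q|^{-\beta}-C|q||\alpha|\big),\qquad|\alpha|\le1. \tag{8}$$

For $\alpha\ne0$, a vector $q\notin\Lambda$ can thus enter Eq. (7) only if $|q|\ge c|\alpha|^{-1/(\beta+1)}$. Summing Eq. (6) over these vectors proves Eq. (4) with $\gamma=1/(\beta+1)$. Expanding $F_m$ gives Eq. (5). The last statement follows from $I_m(0)=0$. ∎

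### *2.3 Non-resonance on connected networks*

This subsection determines the resonances of typical data. For the rest of Section 2, the underlying undirected graph $G$ is connected. Its edge weights are $w_{ij}=(a_{ij}+a_{ji})/2$, where an absent direction contributes zero.

Let $r$ be the largest number of nodes that can be covered by node-disjoint edges and odd cycles. A non-zero term in a principal minor of $H$ covers the nodes of that minor by disjoint edges and cycles, and an even cycle splits into edges. Principal minors of order above $r$ therefore vanish, which gives

$$\det(xI-H)=x^{N-r}p(x;w),\qquad\deg_xp=r. \tag{9}$$

Some eigenvalue relations are unavoidable. The eigenvalues always sum to zero, and on a bipartite graph they occur in opposite pairs.

**Definition 2 (Non-resonant state).** The operator $H$ is non-resonant if it has $r$ distinct non-zero eigenvalues $\lambda_1,\dots,\lambda_r$ and the relevant condition below holds.

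(a) If $G$ is not bipartite, every rational linear relation among them is a multiple of $\lambda_1+\dots+\lambda_r=0$.

(b) If $G$ is bipartite, the positive eigenvalues are linearly independent over $\mathbb Q$.

For a non-resonant state, let $P_k$ be the spectral projection of $\lambda_k$. Put $\lambda_0=0$, and let $P_0$ project onto the kernel, which may be trivial. Define random phases with $z_0=1$ as follows. In case (a), $z_1,\dots,z_{r-1}$ are independent and uniform on the unit circle, and $z_r=(z_1\cdots z_{r-1})^{-1}$. In case (b), the positive eigenvalues receive independent uniform phases, and their opposites receive the conjugate phases. Set

$$\psi=\sum_{k=0}^rz_kP_ku. \tag{10}$$

**Lemma 2 (Galois group of a weighted network).** Regard the edge weights as indeterminates. Then $p$ has distinct non-zero roots. If $G$ is not bipartite, the Galois group of $p$ over $\mathbb Q(w)$ is doubly transitive and contains the alternating group. If $G$ is bipartite, with roots $\pm\sigma_1,\dots,\pm\sigma_\nu$, it contains the group $W_\nu$ of signed permutations with an even number of sign changes.

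The proof is given in Appendix A.

**Theorem 2 (Typical states are non-resonant).** Fix a connected network, its candidate regions and a rational $\alpha\in[0,1)$. The operators $H$ and $H-\alpha B_m$, $m=1,\dots,M$, are all non-resonant

(i) for almost every $a\in(0,1]^E$, and

(ii) for all but a fraction $O(Q^{-1/2}\log Q)$ of the vectors $a\in\{1/Q,2/Q,\dots,1\}^E$, as $Q\to\infty$.

Every non-resonant operator satisfies

$$\mathrm D(H)=\mathbb E\,\Pi(\psi). \tag{11}$$

**Proof.** The edge weights of each operator are linearly independent rational linear forms in $a$. With $a$ indeterminate, $\mathbb Q(a)$ is thus purely transcendental over the field of those weights, and the Galois group is that of Lemma 2.

The conclusions of Lemma 2 carry over to every real $a$ with algebraically independent coordinates, and hence to almost every $a$. For (ii), multiply $a$ by $Q$, which does not affect non-resonance. The quantitative Hilbert irreducibility theorem (Cohen, 1981) states that a separable polynomial with $s$ parameters keeps its Galois group at all but $O(Q^{s-1/2}\log Q)$ integer points of $[-Q,Q]^s$. A further $O(Q^{s-1})$ points have a repeated or zero root. Take $s=|E|$.

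It remains to deduce non-resonance at the other points. The rational relations among the roots form a Galois-invariant subspace of $\mathbb Q^r$. Under a doubly transitive group, $\mathbb Q^r$ is the sum of the constant vectors and one irreducible subspace. The relation space contains the constants and is not all of $\mathbb Q^r$, which proves condition (a).

In the bipartite case, suppose that $\sum_kq_k\sigma_k=0$. For $k\ne l$, apply the exchanges $\sigma_k\leftrightarrow\sigma_l$ and $\sigma_k\leftrightarrow-\sigma_l$ from $W_\nu$ and subtract. This gives

$$(q_k-q_l)(\sigma_k-\sigma_l)=0,\qquad(q_k+q_l)(\sigma_k+\sigma_l)=0.$$

Hence $q_k=q_l=0$. The case $\nu=1$ is immediate, so condition (b) holds.

Finally, for a non-resonant operator, $\mathbb E\prod_kz_k^{q_k}$ equals 1 when $q\cdot\lambda=0$ and equals 0 otherwise. Taking the expectation of the Fourier series of $f(0,\cdot)$ reproduces Eq. (7), which proves Eq. (11). ∎

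A given rational data set on a non-bipartite network can also be certified directly. Suppose that $p$ is irreducible over $\mathbb Q$ and, modulo a prime of good reduction, has irreducible factors of degrees 1 and $r-1$. Its Galois group is then transitive and contains an $(r-1)$-cycle. It is therefore doubly transitive, and the state is non-resonant.

### *2.4 Link decomposition of the regional impact*

For a non-resonant state, define the random vector $\eta$ and the real matrix $\Xi$ by

$$\eta_i=4\,\Pi(\psi)^2|\psi_i|^2\psi_i,\qquad\Xi=\operatorname{Re}\mathbb E\sum_{k\ne l}\frac{z_k-z_l}{\lambda_k-\lambda_l}\,P_lu\,\eta^\dagger P_k. \tag{12}$$

**Definition 3 (Link coefficient).** The coefficient of link $(i,j)$ is

$$\rho_{ij}=-\frac{a_{ij}(\Xi_{ij}+\Xi_{ji})}{2\,\mathrm D(H)}. \tag{13}$$

**Theorem 3 (Explicit first-order response).** Let the data be admissible and let $H$ be non-resonant. Then, for every region, $J_m=0$, the function $\phi_m$ is differentiable at 0, and

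$$I_m(\alpha)=\alpha\sum_{(i,j)\in E_m}\rho_{ij}+O(\alpha^2). \tag{14}$$

The coefficients do not depend on the choice of regions, and $\sum_{(i,j)\in E}\rho_{ij}=0$.

**Proof.** For small $\alpha$, the operator $H-\alpha B_m$ keeps $r$ simple non-zero eigenvalues. By Eq. (9), its kernel keeps dimension $N-r$. Every relation at $\alpha=0$ is unavoidable and therefore persists. The lattice $\Lambda$ in Theorem 1 is thus the full relation lattice of $H$. Consequently,

$$F_m(\alpha)=\mathbb E\,\Pi\Big(\sum_kz_kP_k(\alpha)u\Big),$$

with a phase law independent of $\alpha$. Equation (11) gives $F_m(0)=\mathrm D(H)$, so $J_m=0$.

The standard derivative of a spectral projection (Kato, 1966) is

$$P_k'(0)=-\sum_{l\ne k}\frac{P_kB_mP_l+P_lB_mP_k}{\lambda_k-\lambda_l}.$$

At fixed phases, the derivatives at $\alpha=0$ are therefore

$$\psi'=-\sum_{k\ne l}\frac{z_k-z_l}{\lambda_k-\lambda_l}P_kB_mP_lu,\qquad\Pi(\psi)'=-\operatorname{Re}\,\eta^\dagger\psi'.$$

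Taking expectations gives $F_m'(0)=\operatorname{tr}(B_m\Xi)$. Substitution into Eq. (5) proves Eq. (14). Finally, $P_kHP_l=0$ for $k\ne l$, so $\operatorname{tr}(H\Xi)=0$ and the coefficients sum to zero. ∎

**Theorems 2 and 3** establish the hypothesis of Proposition 1 of Xu et al. (2026a) for almost every traffic state of every connected network, and for all regions simultaneously.

### *2.5 Computational workflow*

This subsection treats finite degradation levels, such as the value $\alpha=0.5$ used in Florida. Error probabilities refer to exact spectral data. Operation counts follow the usual fixed-precision convention, in which a full symmetric eigendecomposition costs $O(N^3)$ and a tridiagonal one costs $O(N^2)$ (Gu and Eisenstat, 1995).

**Proposition 1 (Horizon-free scoring).** Suppose that $H$ and all $H-\alpha B_m$ are non-resonant. Let $0<\varepsilon\le1/2$ and $0<\delta<1$.

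(i) For each operator, with DPC value $\mathrm D$, average at least $3(N/\mathrm D)\varepsilon^{-2}\ln(2(M+1)/\delta)$ independent samples of $\Pi(\psi)$. With probability at least $1-\delta$, every estimated impact and score has error at most $4\varepsilon(1-I_m(\alpha))$.

(ii) After $O(N^3+|E|N^2)$ operations in total, each sample for any of the $M+1$ operators costs $O(N^2)$.

(iii) An unbiased estimate of $\Xi$ from $n$ samples costs $O(N^3+nN^2)$, independently of $M$.

**Proof.** The variable $\Pi(\psi)/N$ lies in $[0,1]$ and has mean $\mathrm D/N$. By the Chernoff bound, the mean of $n$ samples has relative error above $\varepsilon$ with probability at most $2\exp(-n\mathrm D\varepsilon^2/(3N))$. A union bound covers all operators. A ratio of two such estimates has relative error at most $2\varepsilon/(1-\varepsilon)\le4\varepsilon$. Taking positive parts cannot increase the error, which proves (i).

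For (ii), compute $H=U\Delta U^{\mathsf T}$ once, with $\Delta$ diagonal. Suppose that the links of $R_m$ touch $s_m$ nodes. Then

$$U^{\mathsf T}(H-\alpha B_m)U=\Delta-\alpha Z\tilde B_mZ^{\mathsf T},$$

where $\tilde B_m$ is the block of $B_m$ on those nodes and $Z$ consists of the corresponding columns of $U^{\mathsf T}$.

The reduction of Ammar and Gragg (1991) applies plane rotations that confine $Z$ to its first $s_m$ rows and bring $\Delta$ to half-bandwidth $s_m$. The whole matrix then has half-bandwidth $s_m$. The reduction of Schwarz (1968) makes it tridiagonal. Each reduction uses $O(N^2)$ rotations and $O(s_mN^2)$ operations.

Diagonalise the tridiagonal matrix, and store the rotations without multiplying them out. The factored eigenvector matrix, or its transpose, can then be applied to a vector in $O(N^2)$ operations, which suffices for Eq. (10). Since $\sum_ms_m\le2|E|$, (ii) follows.

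For (iii), work in the eigenbasis of $H$. Once $U^{\mathsf T}u$ and $U^{\mathsf T}\eta$ are known, each entry of a sample in Eq. (12) costs $O(1)$. The sample mean is returned to the node basis only once. ∎

Any lower bound on $\mathrm D$ may be used to set the sample size. Table 2 lists the resulting steps.

Table 2. Workflow at one observation time.

| Step | Task | Main operation | Output |
|---|---|---|---|
| 1 | Spectral preprocessing | Diagonalise $H$ once | $\lambda_k$, $P_k$ |
| 2 | Global DPC | Sample Eq. (10) | Estimate of $\mathrm D(H)$ |
| 3 | Link map | Evaluate Eqs. (12) and (13) on the same samples | Estimates of $\rho_{ij}$ |
| 4 | Weak degradation | Sum $\rho_{ij}$ over any region | First-order impacts |
| 5 | Finite degradation | Apply the band reductions and sample | Scores with error bounds |

## 3. Analytical benchmark results

### *3.1 Jump response on grids and product networks*

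This subsection shows that the jump occurs on simple networks. Let $A$ be the adjacency matrix of a connected non-regular graph on $n$ nodes. The benchmark is the Cartesian product of this graph with itself, with unit strengths in both directions. The region contains the links of the second factor:

$$H=A\otimes I+I\otimes A,\qquad B_1=I\otimes A. \tag{15}$$

When the factor is a path, the network is a square street grid. The region is then a comb-shaped area containing the midpoints of exactly the east–west links.

Let $g(t)=\Pi(e^{-\mathrm iAt}\mathbf 1/\sqrt n)$, and let $\langle\cdot\rangle$ denote the long-time average.

**Proposition 2 (Non-zero jump).** For the network in Eq. (15),

$$J_1=1-\frac{\langle g\rangle^2}{\langle g^2\rangle}>0, \tag{16}$$

and $I_1(\alpha)=J_1$ for all but countably many $\alpha$. If the factor is a star, then $J_1=1-(2\sqrt2/3+o(1))\,n^{-1/4}$ as $n\to\infty$.

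**Proof.** The degraded state is a tensor product, so its participation index is $g(t)\,g((1-\alpha)t)$. In particular, $\mathrm D(H)=\langle g^2\rangle$. As in Theorem 1, $g$ is an absolutely convergent trigonometric series with countably many frequencies. Outside a countable set of $\alpha$, two of these frequencies satisfy $\omega+(1-\alpha)\omega'=0$ only when both are zero. Then $\phi_1(\alpha)=\langle g\rangle^2$. Hence $F_1$ is this constant, which gives the formula for $J_1$.

By Parseval's identity, $J_1>0$ unless $g$ is constant. With node degrees $d_i$,

$$|(e^{-\mathrm iAt}\mathbf 1)_i|^2=1+t^2\Big(d_i^2-\sum_{j\sim i}d_j\Big)+O(t^3).$$

Some node of maximum degree has a neighbour of lower degree, and there the bracket is positive. Thus $g(t)<n=g(0)$ for small $t\ne0$.

For a star, put $y=\sin(t\sqrt{n-1})$. The centre has probability $(1+(n-2)y^2)/n$, and the leaves share the remainder equally. Therefore

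$$g=\frac{n}{1+\kappa y^4},\qquad\kappa=\frac{(n-2)^2}{n-1}.$$

Use $(1+\kappa y^4)^{-1}=\operatorname{Re}(1+\mathrm i\sqrt\kappa\,y^2)^{-1}$ and $\langle(1+by^2)^{-1}\rangle=(1+b)^{-1/2}$, and then differentiate in $\kappa$. This gives

$$\langle g\rangle=n\mu(\kappa),\qquad\langle g^2\rangle=n^2\big(\mu(\kappa)+\kappa\mu'(\kappa)\big),\qquad\mu(\kappa)=\operatorname{Re}(1+\mathrm i\sqrt\kappa)^{-1/2}. \tag{17}$$

As $\kappa\to\infty$, $\mu\sim\kappa^{-1/4}/\sqrt2$ and $\kappa\mu'\sim-\mu/4$. Thus $1-J_1\sim4\mu/3$, as claimed. ∎

For the $3\times3$ grid, $\kappa=1/2$ and Eq. (17) gives $J_1\approx0.02$. For products of large stars, an arbitrarily weak degradation receives almost the maximum possible score.

### *3.2 Finite averaging horizons*

**Corollary 1 (No uniform horizon).** On each topology in Proposition 2, the averages over $[0,L]$ do not converge to DPC uniformly in the link strengths, even when only non-resonant states are considered.

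**Proof.** Each finite-horizon average is continuous in $a$, and non-resonant states are dense by Theorem 2. Uniform convergence on those states would make the averages uniformly Cauchy on $(0,1]^E$. Their limit would then be continuous, contrary to Proposition 2. ∎

In contrast, the sample size in Proposition 1 is bounded uniformly over non-resonant states, because $\mathrm D\ge1$.

## 4. Discussion

The results separate two sources of a regional score. One is the gradual deformation of the propagation modes, which the link coefficients measure. The other is the loss of an exact resonance, whose effect need not diminish with the degradation level. Theorem 2 shows that the second source is atypical. It can nevertheless arise under unit strengths, the setting of the Sioux Falls validation in Xu et al. (2026a). This paper does not determine the jump on that network, but such benchmarks should be checked for one.

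The zero-sum identity also affects interpretation. Whenever one cell of a full partition has a positive first-order impact, another has a negative one. The score $S_m$ hides the latter. Under weak degradation, DPC therefore measures how an area affects the balance of link strengths across the network, and signed maps carry more information than clipped maps. The link coefficients can be summed over a new grid or administrative boundary without further spectral work.

Several limits apply. The constants in Theorems 1 to 3 are not uniform over networks, and small eigenvalue gaps can make the linear range of Eq. (14) short. Finite levels should be scored with Proposition 1, at a precision that resolves the eigenvalue gaps. The saving in that proposition concerns preprocessing, and sampling is still required for each region. Data with many links at the cap $a_{ij}=1$ are covered by Theorem 1, but their non-resonance needs a separate check. No numerical experiments are reported, and the Florida rankings have not been recomputed.

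## 5. Conclusion

This paper determines how DPC responds to regional degradation. There are three main findings.

(1) For all finite-precision data, the impact is a jump plus an expansion valid to every order. The jump can be arbitrarily close to 1.

(2) On every connected network, typical strengths produce only the unavoidable eigenvalue relations. The jump then vanishes, and one zero-sum link map gives the first-order impact of every region.

(3) For typical data, finite-level scores can be estimated with an error guarantee and no averaging horizon. On sparse networks, the preprocessing for all regions has the same order of cost as one eigendecomposition.

Future work can test the workflow on observed travel times and use the sparsity of road networks to reduce the cost of each sample.

## Appendix A. Proof of Lemma 2

Allow complex edge weights, and call $w$ regular if $p(\cdot;w)$ has distinct roots. Loops of regular points based at $w^0$ permute the roots and generate the monodromy group $\Gamma$. This is the Galois group over $\mathbb C(w)$ (Harris, 1979), and hence a subgroup of the Galois group over $\mathbb Q(w)$. Two standard facts are used.

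- **(F1)** A $\Gamma$-invariant polynomial of degree $d$ in the roots is a polynomial of degree at most $d$ in $w$. Indeed, it is single-valued and the roots are $O(|w|)$, so the Riemann extension theorem and Liouville's theorem apply.
- **(F2)** Suppose that $p=p_1p_2$ on an affine subspace through $w^0$, with $p_2$ independent of the weights there. Every monodromy permutation of $p_1$, extended by the identity, lies in $\Gamma$. Indeed, a loop can be perturbed off the proper algebraic subset on which the factors share a root.

**Step 1: a spanning skeleton.** Choose disjoint edges and odd cycles that cover $r$ nodes. By maximality, no two uncovered nodes are adjacent. No uncovered node is adjacent to a chosen cycle, because that node and the cycle could be covered by disjoint edges.

Attach each uncovered node to one of its neighbours, which must lie on a chosen edge. No chosen edge receives nodes at both ends, because two edges would then cover four nodes. The result is a spanning subgraph of stars and odd cycles, called the skeleton. No two leaves of a star are adjacent in $G$, because a triangle would cover three nodes of that star instead of two.

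With positive weights, a star has two non-zero eigenvalues $\pm(\sum_ew_e^2)^{1/2}$, and their eigenvectors have no zero entry. An odd cycle has determinant $2\prod_ew_e\ne0$. The skeleton thus has exactly $r$ non-zero eigenvalues, so $p(0;w)\not\equiv0$. Except in Step 5, $w^0$ is positive on the skeleton and zero elsewhere.

**Step 2: exchanging roots across an edge.** Let $w^0$ be regular. Let components $X$ and $Y$ of the skeleton be joined in $G$ by an edge $\{v,v'\}$. Take a root $\lambda$ of $X$ and a root $\lambda'$ of $Y$ whose unit eigenvectors are non-zero at $v$ and $v'$, respectively.

Multiply the weights of $Y$ by $z$, and give the joining edge weight $t$. Writing $\chi$ for characteristic polynomials, the union has polynomial

$$\chi_X(x)\chi_{zY}(x)-t^2\chi_{X-v}(x)\chi_{z(Y-v')}(x).$$

Near $(x,z)=(\lambda,\lambda/\lambda')$, its zeros satisfy

$$(x-\lambda)(x-z\lambda')=t^2h(x,z).$$

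Here $h$ is holomorphic. Its value $h_0$ at that point is the product of the squares of the two eigenvector entries, so $h_0\neq0$. The substitution $x=\lambda+ty$, $z\lambda'=\lambda+t\zeta$ gives $y(y-\zeta)=h_0+O(t)$. For small $t\ne0$, a circuit of $\zeta$ around the simple branch point $2\mathrm i\sqrt{h_0}$ exchanges the two roots.

Reach this circuit from $w^0$ by first moving $z$ at $t=0$, avoiding the finitely many collision values. By (F2), the resulting element of $\Gamma$ exchanges $\lambda$ and $\lambda'$. It fixes the roots of the other components, and also the roots of the union that are simple at $(z,t)=(\lambda/\lambda',0)$. If $X$ and $Y$ are stars, the union has a symmetric spectrum, so the element also exchanges $-\lambda$ and $-\lambda'$.

**Step 3: a skeleton of stars.** Suppose that the skeleton consists of $\nu$ stars. Choose $w^0$ with distinct positive roots $\sigma_1,\dots,\sigma_\nu$. For adjacent stars, Step 2 supplies both exchanges $\sigma_k\leftrightarrow\sigma_l$ and $\sigma_k\leftrightarrow-\sigma_l$. Since $G$ is connected, these generate $W_\nu$. This proves the bipartite case.

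**Step 4: a skeleton of stars in a non-bipartite graph.** By Step 1, every edge outside the skeleton joins different stars, so $\nu\ge2$. Near $w^0$, let $s_k(w)$ be the sum of the two root branches through $\pm\sigma_k$. Changing one weight leaves a forest, whose spectrum is symmetric. Hence $s_k$ and its gradient vanish at $w^0$.

Suppose that $\Gamma$ preserves the partition into the pairs $\{\pm\sigma_k\}$. By (F1), $\sum_ks_k^2$ is a polynomial of degree at most two. It vanishes to order four at $w^0$, so it is zero. The spectrum is then symmetric for all real $w$ near $w^0$. This is impossible, because $\operatorname{tr}H^\ell>0$ for positive weights when $\ell$ is the length of an odd cycle. Thus $\Gamma$ does not preserve the partition.

Next, the transposition $\tau_k$ of $\sigma_k$ and $-\sigma_k$ normalises $\Gamma$. To see this, negate all weights at the centre of star $k$. This map of the weight space is a diagonal conjugation of $H$, so it preserves $p$. The monodromy group at the image of $w^0$ is therefore the same group $\Gamma$, acting on the same $r$ numbers. Multiplying the weights of star $k$ by $e^{\mathrm i\vartheta}$, $0\le\vartheta\le\pi$, joins the two base points through regular points and transports the roots by $\tau_k$. Hence $\tau_k\Gamma\tau_k^{-1}=\Gamma$.

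The normaliser of $\Gamma$ thus contains all signed permutations. These have two orbits on ordered pairs of distinct roots, the opposite pairs and the rest, and $\Gamma$ merges the two orbits. The normaliser is doubly transitive and contains a transposition, so it is the symmetric group $\mathfrak S_r$.

A normal subgroup of $\mathfrak S_r$ that does not contain the alternating group is trivial or, for $r=4$, the Klein four-group. Both preserve the partition. So $\Gamma$ contains the alternating group, which is doubly transitive because $r\ge4$.

**Step 5: a single odd cycle.** Let $G$ be a cycle of length $r=2\nu+1$. Take as base point a maximum matching with distinct positive weights. The roots are distinct, and one of them is 0.

Keep one unmatched edge at weight zero. The remaining path has a skeleton of $\nu-1$ edges and one three-node star. Its monodromy contains $W_\nu$ by Step 3. It also contains a single sign change, obtained by circling a simple zero of $w_1^2+w_2^2$ for that star. By (F2), the stabiliser in $\Gamma$ of the root 0 is transitive on the other roots and contains a transposition.

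Near the base point, the branch through 0 equals $2\prod_ew_e$ divided by the product of the other roots. It is not identically zero and vanishes to order $\nu+1\ge2$. It is therefore not a polynomial of degree at most one, and by (F1) it is not fixed by $\Gamma$. Hence $\Gamma$ is doubly transitive and contains a transposition, so $\Gamma=\mathfrak S_r$.

**Step 6: a skeleton containing an odd cycle $O$.** Choose $w^0$ with three properties:

1. All roots are distinct.
2. No eigenvector of a cycle has a zero entry.
3. No ratio of two distinct roots of a cycle equals such a ratio for another component.

Each property fails only on a proper algebraic subset of the skeleton weights. For the first, use Step 5 and scale the components separately. For the second, Step 5 makes the polynomial $\chi_X$ of a cycle irreducible, so it is coprime to every $\chi_{X-v}$. For the third, a ratio $\lambda_1/\lambda_2$ of cycle roots is not constant. Otherwise the transposition of $\lambda_2$ and $\lambda_3$ would give $\lambda_2=\lambda_3$.

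By the third property, Step 2 gives a single transposition whenever one of the two components is a cycle. Call two roots equivalent if they are equal or their transposition lies in $\Gamma$. This is an equivalence relation preserved by $\Gamma$. By Step 5 and (F2), the roots of $O$ lie in one class $\mathcal K$.

Suppose that the roots of a component $X$ lie in $\mathcal K$, and let $Y\ne O$ be adjacent to $X$. Step 2 exchanges any chosen root of $Y$ with a root of $X$. The same element fixes a root of $O$: it fixes all of them if $X\ne O$, and all but one if $X=O$. It therefore maps $\mathcal K$ to itself, so the chosen root lies in $\mathcal K$. By connectedness, $\mathcal K$ contains every root, and $\Gamma=\mathfrak S_r$.

Steps 3, 4 and 6 cover all connected graphs. ∎

## References

Ammar, G.S., Gragg, W.B., 1991. $O(n^2)$ reduction algorithms for the construction of a band matrix from spectral data. SIAM J. Matrix Anal. Appl. 12, 426–431.

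Brudnyi, Yu.A., Ganzburg, M.I., 1973. On an extremal problem for polynomials in $n$ variables. Math. USSR Izv. 7, 345–356.

Cohen, S.D., 1981. The distribution of Galois groups and Hilbert's irreducibility theorem. Proc. London Math. Soc. 43, 227–250.

Coutinho, G., Baptista, P.F., Godsil, C., Spier, T.J., Werner, R., 2022. Irrational quantum walks. arXiv:2208.08971.

Gu, M., Eisenstat, S.C., 1995. A divide-and-conquer algorithm for the symmetric tridiagonal eigenproblem. SIAM J. Matrix Anal. Appl. 16, 172–191.

Harris, J., 1979. Galois groups of enumerative problems. Duke Math. J. 46, 685–724.

Jenelius, E., Mattsson, L.-G., 2012. Road network vulnerability analysis of area-covering disruptions: a grid-based approach with case study. Transp. Res. Part A 46, 746–760.

Kato, T., 1966. Perturbation Theory for Linear Operators. Springer.

Li, D., 2026. Periodic graph operators with reducible dispersion polynomials for all potentials. arXiv:2609.37364.

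Mark, D.K., Surace, F., Elben, A., Shaw, A.L., Choi, J., Refael, G., Endres, M., Choi, S., 2024. A maximum entropy principle in deep thermalization and in Hilbert-space ergodicity. arXiv:2403.11970.

Olivera, M.L., Casado-Pascual, J., Kohler, S., 2019. Generic shape of multichromatic resonance peaks. arXiv:1912.04805.

Poignard, C., Pereira, T., Pade, J.P., 2018. Spectra of Laplacian matrices of weighted graphs: structural genericity properties. SIAM J. Appl. Math. 78, 372–394.

Schwarz, H.R., 1968. Tridiagonalization of a symmetric band matrix. Numer. Math. 12, 231–241.

Xu, J., Niu, C., Dixit, V., Nair, D.J., Zhang, T., 2026a. Quantum percolation based dynamic propagation connectivity for critical-area identification in transport networks. arXiv:2606.30242.

Xu, J., Niu, C., Nair, D.J., Dixit, V., 2026b. Quantum percolation theory for dynamic propagation connectivity of transport networks. arXiv:2606.30218.
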